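\documentclass[journal,12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\ls{$(\mathrm{LS}_{\tau})$}
\def\bp{$(\mathrm{BP}_{\sigma})$}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\w}{w}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ip}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{\Large On the minimax suboptimality of basis pursuit:\\
a proof one coordinate at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
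Quadratically constrained basis pursuit estimates a sparse signal from $m$ noisy
linear measurements by minimizing the $\ell_1$ norm under a bound $\sigma$ on the
residual. Berk, Plan and Yilmaz proved that, for subgaussian matrices with $m$
proportional to the ambient dimension $N$, its worst-case risk over very sparse
signals is at least of order $N^p$ for some $p>0$, however $\sigma$ is chosen. We
give a short, elementary proof. When the measurements move along one column of the
matrix, the corresponding coordinate of the solution is a soft-threshold function
of the displacement. This reduces the theorem to an inequality for one normal
random variable and the central limit theorem. The only property of the matrix
that is used is an upper bound on its column norms. The conclusion is also
stronger: one explicit $1$-sparse signal has risk at least of order
$\sqrt m/\log N$ for every $\sigma$, at any aspect ratio, so every $p<1/2$ is
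admissible. We add a brief proof of the companion theorem on the constrained
\textsc{Lasso}.
\end{abstract}

\begin{IEEEkeywords}
Basis pursuit, \textsc{Lasso}, Parameter sensitivity, Minimax risk, Degrees of
freedom
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{C}{ompressed} sensing seeks to estimate a sparse signal
$x_0\in\reals^N$ from measurements $y=Ax_0+\eta z$, where
$A\in\reals^{m\times N}$ has fewer rows than columns. In this work $\eta>0$ and
$z\sim\mathcal N(0,I_m)$ is independent of $A$. Two standard estimators are the
constrained \textsc{Lasso} and quadratically constrained basis pursuit:
\begin{align}
  \hat x(\tau)&\in\argmin_{x\in\reals^N}\big\{\|y-Ax\|_2:\|x\|_1\le\tau\big\},
  \tag{$\mathrm{LS}_\tau$}\\
  \tilde x(\sigma)&\in\argmin_{x\in\reals^N}\big\{\|x\|_1:\|y-Ax\|_2\le\sigma\big\}.
  \tag{$\mathrm{BP}_\sigma$}
\end{align}
We use the notation of Berk, Plan and Yilmaz~\cite{bpy}. The losses and risks of
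the two programs are
\begin{align*}
  \hat L(\tau;x_0,A,\eta z)&:=\eta^{-2}\|\hat x(\tau)-x_0\|_2^2,&
  \hat R(\tau;x_0,A,\eta)&:=\E_z\hat L,\\
  \tilde L(\sigma;x_0,A,\eta z)&:=\eta^{-2}\|\tilde x(\sigma)-x_0\|_2^2,&
  \tilde R(\sigma;x_0,A,\eta)&:=\E_z\tilde L.
\end{align*}
As in~\cite{bpy}, a program with several solutions is charged the largest of their
losses. If $A$ has rank less than $m$, then {\bp} is infeasible with positive
probability for every $\sigma$. In that case, where $\tilde R$ would otherwise be
undefined, we set $\tilde R=\infty$.

Over the set $\Sigma_s^N$ of vectors with at most $s$ non-zero entries, the
optimally tuned program {\ls} has worst-case risk of order $s\log(N/s)$. The main
theorem of~\cite{bpy} says that no tuning brings {\bp} close to this when $s$ is
fixed and $m$ is proportional to $N$: its worst-case risk grows at least like a
power of $N$. The purpose of this work is to prove that theorem simply.

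\section{Summary of results to follow}
\label{sec:summary}

Our main result, given in full in \S\ref{sec:bp}, concerns a deterministic matrix.

\begin{thm}[{\bp} suboptimality simplified]
If $m$ exceeds an absolute constant, $N\ge2$, and every column of
$A\in\reals^{m\times N}$ has Euclidean norm at most $K$, then there is a
$1$-sparse $x_0$ such that
\[
  \tilde R(\sigma;x_0,A,\eta)\ge\frac{\sqrt m}{200K^2\log N}
  \qquad\text{for all }\sigma>0.
\]
\end{thm}

A normalized $K$-subgaussian matrix meets the hypothesis with probability at least
$1-N(2/e)^m$, by Markov's inequality. This gives \cite[Theorem~VII.2]{bpy} with
any exponent $p<1/2$.

The argument runs as follows, with $\eta=1$. The energy $\|y\|_2^2$ fluctuates
about $m$ on the scale $\sqrt m$. If $\sigma^2\ge m$, these fluctuations hide a
spike of height about $m^{1/4}$: with constant probability the program returns
$0$. If $\sigma^2<m$, the program must remove energy of order $\sqrt m$ from $y$,
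on average. A one-dimensional calculation shows that this takes at least of order
$\sqrt m$ non-zero coordinates, and that they contribute at least of order
$1/\log N$ apiece to the risk.

For completeness, \S\ref{sec:ls} treats the companion result
\cite[Theorem~V.1]{bpy} on {\ls}, which supplies the benchmark $s\log(N/s)$. The
lower bound for {\bp} does not depend on it. Proofs are collected in
\S\ref{sec:proofs}, and the whole proof for {\bp} is in \S\ref{sec:proofs-bp}.

\section{Related Work}
\label{sec:related}

Berk, Plan and Yilmaz first proved suboptimality of {\bp} for $A=I$, in maximin
form~\cite{bpy-pd}, and then for subgaussian matrices, in minimax
form~\cite{bpy}; see also~\cite{berk-thesis}. We take from them the division into
the cases $\sigma\ge\eta\sqrt m$ and $\sigma<\eta\sqrt m$, and the insight that the
fluctuations of $\|z\|_2^2$ cause the failure. In the first case, \cite{bpy} uses a
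matrix deviation inequality and the Sudakov--Fernique inequality. In the second, it
locates $A\tilde x$ between two truncated random polytopes. That step uses Bellec's
two-sided estimates of localized Gaussian width~\cite{bellec-width}, the Borell--TIS
inequality, a projection lemma, a bound on $\|A\|$, and six technical propositions.
Our lower bound needs none of these. We are not aware of another proof of the
theorem. Recent work on mistuned programs by Zhong and Shen~\cite{zhong-shen}
gives upper bounds for {\ls} and its relatives.

Our calculation is related to degrees of freedom. For the unconstrained
\textsc{Lasso} with a fixed penalty, these equal the expected support size of a
suitable solution~\cite{zht,tt,dossal}. The known proofs combine Stein's
formula~\cite{stein} with the piecewise affine dependence of the solution on $y$.
The equality in Proposition~\ref{prop:support} is the analogue for {\bp}, and
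Lemma~\ref{lem:translation} is a one-dimensional counterpart of that affine
structure. We prove both directly. What we add is that the same calculation bounds
the support size by the risk.

The principle that fitting noise with few coordinates forces a large error appears
in work on interpolation ($\sigma=0$) with random designs by Muthukumar et
al.~\cite{mvss} and Chatterji and Long~\cite{chatterji-long}. For Gaussian designs,
the sharp logarithmic rate in that problem is due to Wang, Donhauser and
Yang~\cite{wdy}.

For {\ls}, our null space argument and our upper bound condense those
of~\cite{bpy}, using a standard thresholding estimate for Gaussian width
(\emph{cf.}~\cite[Chapter~9]{fr}). For the lower bound, \cite{bpy} quotes the
minimax theorem of~\cite{candes-davenport}. We instead test against a
noise-dependent sparse vector, in the spirit of Bellec's noise
barrier~\cite{bellec-barrier}.

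\section{Main theoretical tools}
\label{sec:tools}

\subsection{Notation}

We write $e_j$ for the standard basis vectors, $a_j:=Ae_j$ for the columns of $A$,
$\|x\|_0:=|\supp(x)|$ and $r_+:=\max\{r,0\}$. Logarithms are natural. The letters
$c,C$ denote positive absolute constants.

A matrix $A=m^{-1/2}B\in\reals^{m\times N}$ is \emph{normalized $K$-subgaussian} if
the rows $B_i$ of $B$ are independent and, for every unit vector $v$,
\[
  \E\ip{B_i,v}^2=1,\qquad \E\exp\big(\ip{B_i,v}^2/K^2\big)\le2.
\]

When $A$ has rank $m$ and $\sigma>0$ is fixed, the solutions of {\bp} form a
non-empty compact set. We denote the lexicographically least one by $\bar x(y)$.
The map $\bar x$ is semialgebraic, hence measurable. Comparison with the feasible
point $A^\dagger y$ gives $\|\bar x(y)\|_1\le\|A^\dagger y\|_1$, so $\bar x(y)$ has
moments of all orders. Its loss is at most $\tilde L$.

\subsection{Tools from probability theory}

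The proof for {\bp} uses two elementary facts about the normal distribution.

\begin{lem}[Thresholded normal variable]
\label{lem:normal}
Let $\xi\sim\mathcal N(0,1)$, $b\in(-\infty,\infty]$ and $N\ge2$. Then
\[
  \E\big[\xi(\xi-b)_+\big]=\Prob(\xi>b)
  \le\frac1{2N}+9\log N\cdot\E(\xi-b)_+^2 .
\]
\end{lem}

\begin{lem}[Energy fluctuations]
\label{lem:clt}
If $m$ exceeds an absolute constant and $\mu\in\reals^m$ satisfies
$\|\mu\|_2^2\le\sqrt m$, then each of the events $\{\|\mu+z\|_2^2\le m\}$ and
$\{\|\mu+z\|_2^2\ge m+\sqrt m\}$ has probability at least $1/5$.
\end{lem}

\subsection{Translation lemma}

The next lemma says that $\bar x_j$ is a soft-threshold function on every line
parallel to $a_j$. The thresholds depend on the line, and we never need to know
them.

\begin{lem}[Translation lemma]
\label{lem:translation}
Let $A$ have rank $m$ and let $\sigma>0$. Suppose $a_j\ne0$, let
$\kappa\in\{-1,1\}$, and put $u:=\kappa a_j/\|a_j\|_2$. For every $w\in\reals^m$
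there is $b\in(-\infty,\infty]$ such that
\[
  \|a_j\|_2\,\big(\kappa\bar x_j(w+\xi u)\big)_+=(\xi-b)_+
  \qquad\text{for all }\xi\in\reals .
\]
\end{lem}

\section{{\ls} parameter instability}
\label{sec:ls}

The following contains \cite[Theorem~V.1]{bpy}. The statement there has an
additional factor $\delta^{-2}$ in the condition on $m$, where the isometry
tolerance $\delta$ is less than one.

\begin{thm}[Asymptotic singularity]
\label{thm:ls}
Let $1\le s\le m<N$.
\begin{enumerate}
\item For every $A\in\reals^{m\times N}$, $x_0$, $z$ and $\tau>0$,
\[
  \hat L(\tau;x_0,A,\eta z)\ge\frac{(\tau-\|x_0\|_1)^2}{N\eta^2}.
\]
In particular, $\hat L\to\infty$ as $\eta\to0$ whenever $\tau\ne\|x_0\|_1$.
\item For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ with the following
property. If $A$ is normalized $K$-subgaussian and
$m>C_\varepsilon K^2\log(K)\,s\log(eN/s)$, then with probability at least
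$1-\varepsilon$, for all $\eta>0$,
\[
  cs\log\frac Ns\le\sup_{x\in\Sigma_s^N}\hat R(\|x\|_1;x,A,\eta)
  \le Cs\log\frac N{2s}.
\]
The supremum does not depend on $\eta$.
\end{enumerate}
\end{thm}

The upper bound applies in particular to the benchmark risk of~\cite{bpy},
\[
  R^*(s,A):=\limsup_{\eta\to0}\ \sup_{x\in\Sigma_s^N,\ \|x\|_1=1}\hat R(1;x,A,\eta).
\]

\section{Analysis of {\bp}}
\label{sec:bp}

\subsection{Support size and risk}

The central estimate shows that the fit cannot correlate strongly with the noise
unless the risk is large.

\begin{prop}[Support size and risk]
\label{prop:support}
Let $N\ge2$, let $A\in\reals^{m\times N}$ have rank $m$, and suppose
$\max_j\|a_j\|_2\le K$. For any $\sigma>0$ and $x_0\in\reals^N$, the solution
$\bar x=\bar x(Ax_0+z)$ satisfies
\[
  \E\ip{z,A\bar x}=\E\|\bar x\|_0
  \le\|x_0\|_0+1+9K^2\log N\cdot\tilde R(\sigma;x_0,A,1).
\]
\end{prop}

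\subsection{Minimax suboptimality}

\begin{thm}[{\bp} maximin suboptimality]
\label{thm:bp}
There is an absolute constant $m_0$ such that the following holds. Let
$m\ge m_0$, $N\ge2$ and $\eta,K>0$, and let $A\in\reals^{m\times N}$ satisfy
$\max_j\|a_j\|_2\le K$. Then
\[
  \inf_{\sigma>0}\tilde R(\sigma;x_0,A,\eta)\ge\frac{\sqrt m}{200K^2\log N},
  \qquad\text{where }x_0:=\frac{\eta\,m^{1/4}}{\sqrt{10}\,K}\,e_1 .
\]
\end{thm}

The next statement contains \cite[Theorem~VII.2 and Corollary~VII.3]{bpy}.

\begin{coro}[{\bp} minimax suboptimality]
\label{cor:bp}
Let $\varepsilon,\eta>0$ and $p\in(0,1/2)$. Suppose that
$m(N)/N\to\gamma\in(0,1)$ and that $A\in\reals^{m(N)\times N}$ is normalized
$K$-subgaussian. There is $N_0$ such that, for each $N\ge N_0$, with probability at
least $1-\varepsilon$,
\[
  \inf_{\sigma>0}\sup_{x\in\Sigma_s^N}\tilde R(\sigma;x,A,\eta)
  \ \ge\ \sup_{x\in\Sigma_s^N}\inf_{\sigma>0}\tilde R(\sigma;x,A,\eta)
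  \ \ge\ K^{-2}N^p
\]
for all $1\le s\le N$. For fixed $s$ and $K$, the ratio of the left-hand side to
$R^*(s,A)$ tends to $\infty$ in probability as $N\to\infty$.
\end{coro}

\begin{rmk}
Theorem~\ref{thm:bp} does not require $m$ to be proportional to $N$. For fixed $s$
and $K$, its bound is of larger order than $s\log(N/s)$ as soon as
$m/\log^4N\to\infty$. It also covers the case $A=I$ of~\cite{bpy-pd}.
\end{rmk}

\section{Proofs}
\label{sec:proofs}

\subsection{Proofs for basis pursuit suboptimality}
\label{sec:proofs-bp}

\subsubsection{The tools}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
The case $b=\infty$ is trivial. Otherwise, the equality is integration by parts
against the normal density $\phi$. Put $T:=\sqrt{2\log N}\ge1$, so that
$\Prob(\xi>T)\le\frac12e^{-T^2/2}=\frac1{2N}$. For $r\le T$ we have
$\phi(r)\le e^{3/2}\phi(r+1/T)$. Integrating, and then using Markov's inequality,
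\[
  \Prob(b<\xi\le T)\le e^{3/2}\,\Prob(\xi>b+1/T)\le e^{3/2}\,T^2\E(\xi-b)_+^2 .
\]
Finally, $2e^{3/2}<9$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
Write $\|\mu+z\|_2^2=m+\|\mu\|_2^2+\sqrt m\,V$, where
\[
  V:=\frac{\|z\|_2^2-m}{\sqrt m}+\frac{2\ip{\mu,z}}{\sqrt m}.
\]
The first term tends in distribution to $\mathcal N(0,2)$. The second is centred,
with variance at most $4/\sqrt m$. The two events contain $\{V\le-1\}$ and
$\{V\ge1\}$ respectively, and the probability of each of these tends to
$\Prob(\mathcal N(0,2)\ge1)>0.23$, uniformly in $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:translation}]
We first show that
\begin{equation}
  \label{eq:translation}
  \bar x(y+ta_j)=\bar x(y)+te_j
  \qquad\text{whenever}\quad\bar x_j(y)\big(\bar x_j(y)+t\big)>0 .
\end{equation}
Put $x:=\bar x(y)$, $x':=x+te_j$ and $y':=y+ta_j$. Translation by $te_j$ maps the
feasible set for $y$ onto the feasible set for $y'$. Write $\bar x(y')=x'+v$. For
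$\theta\in(0,1)$, convexity makes $x'+\theta v$ feasible for $y'$, so $x+\theta v$
is feasible for $y$. The vectors $x$ and $x'$ have the same signs, including their
zeros. Hence, for small $\theta>0$,
\[
  0\le\|x+\theta v\|_1-\|x\|_1=\|x'+\theta v\|_1-\|x'\|_1
  \le\theta\big(\|x'+v\|_1-\|x'\|_1\big)\le0 .
\]
Thus $x+\theta v$ is a solution for $y$, and $x'$ is a solution for $y'$. If
$v\ne0$, the lexicographic rule at $y$ makes the first non-zero entry of $v$
positive, while the rule at $y'$ makes it negative. So $v=0$,
proving~\eqref{eq:translation}.

Now let $f(\xi):=\kappa\|a_j\|_2\,\bar x_j(w+\xi u)$. By~\eqref{eq:translation},
$f(\xi+r)=f(\xi)+r$ whenever $f(\xi)>0$ and $f(\xi)+r>0$. If $f$ is never positive,
take $b=\infty$. Otherwise, the case $r\ge0$ shows that $\xi-f(\xi)$ has a single
value $b$ on $\{f>0\}$, and the general case shows that $\{f>0\}=(b,\infty)$.
\end{proof}

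\subsubsection{Support size and risk}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Fix $j$ with $a_j\ne0$ and a sign $\kappa$, and let $u:=\kappa a_j/\|a_j\|_2$.
Write $Ax_0+z=w+\xi u$, where $\xi:=\ip{z,u}$ is standard normal and independent of
$w$. Conditionally on $w$, Lemma~\ref{lem:translation} gives
$\|a_j\|_2(\kappa\bar x_j)_+=(\xi-b)_+$ for a constant $b$. Applying
Lemma~\ref{lem:normal} and averaging over $w$,
\[
  \E\big[\ip{z,a_j}\,\kappa(\kappa\bar x_j)_+\big]=\Prob(\kappa\bar x_j>0)
  \le\frac1{2N}+9K^2\log N\cdot\E(\kappa\bar x_j)_+^2 .
\]
Adding the two signs gives
\begin{equation}
  \label{eq:coordinate}
  \E\big[\ip{z,a_j}\,\bar x_j\big]=\Prob(\bar x_j\ne0)
  \le\frac1N+9K^2\log N\cdot\E\bar x_j^2 .
\end{equation}
This also holds if $a_j=0$, since then $\bar x_j=0$. Now sum over $j$. For
$j\in\supp(x_0)$, bound the probability in~\eqref{eq:coordinate} by $1$. For the
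remaining $j$, use
$\sum_{j\notin\supp(x_0)}\bar x_j^2\le\|\bar x-x_0\|_2^2\le\tilde L$.
\end{proof}

\subsubsection{Suboptimality for every parameter choice}

\begin{proof}[Proof of Theorem~\ref{thm:bp}]
We may assume that $A$ has rank $m$ and, after dividing $x_0$ and $\sigma$ by
$\eta$, that $\eta=1$. Put $\mu:=Ax_0$, $y:=\mu+z$ and
$R:=\tilde R(\sigma;x_0,A,1)$. Since $\|\mu\|_2^2\le\sqrt m/10$,
Lemma~\ref{lem:clt} applies.

\smallskip\noindent\textbf{Underconstrained case, $\sigma^2\ge m$.}
If $\|y\|_2^2\le m$, the only solution of {\bp} is $0$. Therefore
\[
  R\ge\frac15\|x_0\|_2^2=\frac{\sqrt m}{50K^2}\ge\frac{\sqrt m}{200K^2\log N}.
\]

\noindent\textbf{Overconstrained case, $\sigma^2<m$.}
For every $z$, the solution $\bar x=\bar x(y)$ satisfies
\begin{align*}
  \big(\|y\|_2^2-\sigma^2\big)_+
  &\le\|y\|_2^2-\|y-A\bar x\|_2^2\\
  &=\|\mu\|_2^2+2\ip{z,A\bar x}-\|A\bar x-\mu\|_2^2 .
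\end{align*}
Indeed, the inequality follows from feasibility if $\|y\|_2>\sigma$, and from
$\bar x=0$ otherwise. Discard the last term and take expectations. By
Lemma~\ref{lem:clt} and Proposition~\ref{prop:support},
\[
  \frac{\sqrt m}5\le\frac{\sqrt m}{10}+4+18K^2\log N\cdot R .
\]
This gives the claim once $\sqrt m\ge400$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bp}]
Independence of the rows gives $\E\exp(m\|a_j\|_2^2/K^2)\le2^m$. By Markov's
inequality and a union bound,
\[
  \Prob\Big(\max_j\|a_j\|_2>K\Big)\le N(2/e)^m .
\]
Choose $N_0\ge2$ so that, for all $N\ge N_0$, this is at most $\varepsilon$,
$m\ge m_0$, and $\sqrt m\ge200N^p\log N$. Theorem~\ref{thm:bp} gives the first
assertion, because $x_0\in\Sigma_s^N$ for every $s\ge1$. For the last assertion,
Theorem~\ref{thm:ls} gives $R^*(s,A)\le Cs\log N$ with probability tending to one.
\end{proof}

\subsection{Proof for constrained \textsc{Lasso} sensitivity}
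\label{sec:proofs-ls}

This subsection alone uses the following two published results. Here
$\w(T):=\E\sup_{h\in T}\ip{g,h}$ with $g\sim\mathcal N(0,I_N)$.

\begin{thm}[Matrix deviation {\cite[Corollary~1.2]{jlpy}}]
\label{thm:deviation}
Let $A$ be normalized $K$-subgaussian, $T\subseteq\sph^{N-1}$ and $r\ge0$. With
probability at least $1-3e^{-r^2}$,
\[
  \sup_{h\in T}\big|\|Ah\|_2-1\big|\le CK\sqrt{\log K}\;\frac{\w(T)+r}{\sqrt m}.
\]
\end{thm}

\begin{thm}[Sudakov minoration {\cite[Theorem~7.4.1]{vershynin}}]
\label{thm:sudakov}
If $v_1,\dots,v_n\in\reals^m$ have pairwise distances at least $\rho$, then
$\E\max_i\ip{z,v_i}\ge c\rho\sqrt{\log n}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:ls}]
\textbf{Suboptimal choice of $\tau$.} Since $m<N$, any solution of {\ls} can be
moved along a non-zero null vector of $A$ until it becomes a solution $x$ with
$\|x\|_1=\tau$. Then
$\sqrt N\|x-x_0\|_2\ge\|x-x_0\|_1\ge\big|\tau-\|x_0\|_1\big|$, which proves part~1.

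\smallskip\noindent\textbf{Preliminaries for part 2.} The supremum is independent
of $\eta$ because $\Sigma_s^N$ is a cone, so take $\eta=1$. Jensen's inequality
gives $K^2\ge1/\log2$, so a large $C_\varepsilon$ ensures $N\ge4s$. The logarithms
of $eN/s$, $N/s$, $\lfloor N/s\rfloor$ and $N/(2s)$ are then within absolute
constant factors of each other. Put
\[
  D:=s\log(eN/s),\qquad J:=\{h:\|h\|_1\le2\sqrt s\,\|h\|_2\},\qquad
  T:=J\cap\sph^{N-1}.
\]
Let $g$ be any centred Gaussian vector whose coordinates have variance at most $4$,
and let $\lambda:=\sqrt{8\log(N/s)}$. For $h\in T$,
\[
  |\ip{g,h}|\le2\lambda\sqrt s+\Big(\sum_j(|g_j|-\lambda)_+^2\Big)^{1/2}.
\]
Since $\E(|g_j|-\lambda)_+^2\le4e^{-\lambda^2/8}=4s/N$, it follows that
\begin{equation}
  \label{eq:width}
  \E\sup_{h\in T}\ip{g,h}^2\le64D .
\end{equation}
In particular $\w(T)\le8\sqrt D$. By Theorem~\ref{thm:deviation}, with probability
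at least $1-\varepsilon$,
\begin{equation}
  \label{eq:isometry}
  \tfrac12\|h\|_2\le\|Ah\|_2\le2\|h\|_2\qquad\text{for all }h\in J .
\end{equation}
Fix such an $A$. The cone $J$ contains every $2s$-sparse vector, so
$\|a_j\|_2\le2$. Applying~\eqref{eq:width} to $g=A^Tz$ shows that
$W:=\sup_{h\in T}\ip{z,Ah}$ satisfies $\E W^2\le64D$.

\smallskip\noindent\textbf{Upper bound.} Let $x\in\Sigma_s^N$ be the signal, with
support $S$, and let $h:=\hat x(\|x\|_1)-x$. The constraint gives
$\|h_{S^c}\|_1\le\|h_S\|_1$, so $h\in J$. Comparing $\hat x$ with the feasible
point $x$,
\[
  \tfrac14\|h\|_2^2\le\|Ah\|_2^2\le2\ip{z,Ah}\le2W\|h\|_2 .
\]
Hence $\E\|h\|_2^2\le64\E W^2\le CD$.

\smallskip\noindent\textbf{Lower bound.} Choose disjoint sets $I_1,\dots,I_s$ of
$\lfloor N/s\rfloor$ indices each. By~\eqref{eq:isometry}, the columns of $A$ are
at least $1/\sqrt2$ apart. Theorem~\ref{thm:sudakov} therefore gives
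$\E\max_{j\in I_k}\ip{z,a_j}\ge8t$ for each $k$, where $t:=c\sqrt{D/s}$. Fix
$i_k\in I_k$ and take the signal $x:=t\sum_ke_{i_k}$, with $h$ as above. Let
$x':=t\sum_ke_{j_k}$, where $j_k$ maximizes $\ip{z,a_j}$ over $I_k$. Then $x'$ is
feasible and $\|A(x'-x)\|_2^2\le8st^2$. Comparing $\hat x$ with $x'$,
\[
  2W\|h\|_2\ge2\ip{z,Ah}\ge2\ip{z,A(x'-x)}-8st^2 .
\]
The right-hand side has expectation at least $16st^2-8st^2=8c^2D$. By
Cauchy--Schwarz, $\E\|h\|_2^2\ge(4c^2D)^2/\E W^2\ge c^4D/4$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The suboptimality of {\bp} follows from the fluctuations of $\|y\|_2^2$ and from
the soft-threshold behaviour of each coordinate of the solution along its own
column. Randomness of $A$ serves only to bound the column norms. The resulting
lower bound, of order $\sqrt m/\log N$, holds for one signal and all $\sigma$ at
once. We have not proved a matching upper bound. The translation lemma relies on
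the $\ell_1$ norm being linear on each orthant, so the conjecture of~\cite{bpy}
concerning general gauges is not settled by this argument.

\end{document}
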